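\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Periods of Volume Forms and Critical Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if a holomorphic form of top degree is non-zero at a critical point of a projective map, then its periods branch at the critical value. Hence a degeneration of Calabi--Yau manifolds whose total space is smooth with trivial canonical bundle has a smooth central fibre if and only if its monodromy is trivial, and the discriminant of such a fibration is a divisor. For any Laurent polynomial with the origin in the interior of its Newton polytope, we prove that the minimal differential operator of the constant term series is irreducible and has non-trivial monodromy at every critical value. We also determine all Laurent polynomials whose constant term series is algebraic.
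\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 14D05; 14D07; 14J32; 32S40

\section{Introduction}

The periods of a family of projective varieties are holomorphic wherever the family is smooth, so they can only branch along the discriminant. The problem of good reduction asks for the converse: is every singular fibre visible in the monodromy of the periods?

For abelian varieties and for semistable families of K3 surfaces, trivial monodromy implies that there is a smooth model. This fails in general, as was shown by Friedman \cite{Fr} and Voisin \cite{Vo}, and it fails for Calabi--Yau threefolds by an example of Cynk and van Straten \cite{CvS}. For maps with a smooth total space, Fern\'andez de Bobadilla and Koll\'ar \cite{FK} conjectured that a fibration whose integral homology is locally constant is smooth (to our knowledge, counterexamples were recently announced by Corr\^ea and Koll\'ar). A related problem is whether the discriminant of such a map has pure codimension one. This holds for families of curves, but not for all fibrations, see \cite{Do,Ra}.

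The same question arises for a Laurent polynomial $F$. The generating series of the constant terms of the powers of $F$ is a period of the family $F=t$. Duistermaat and van der Kallen \cite{DvdK} studied its analytic continuation in order to prove that infinitely many of these constant terms are non-zero if the Newton polytope contains the origin. Its differential operator is a basic invariant in mirror symmetry for Fano manifolds \cite{CCGGK}. The critical values of $F$ are the natural candidates for the singular points of this operator. However, the series is the integral of just one form over just one cycle, so it is not clear that it detects all of them.

In this paper we answer both questions for forms that do not vanish at the critical points. In Section~\ref{critmon} we prove that a holomorphic form of top degree with single-valued periods is zero on the whole critical locus (Theorem~\ref{main}). For an isolated critical point of a function this follows from the classical theory of vanishing periods \cite{Ma,Va}. Here the critical locus and the dimension of the base are arbitrary. The statement is then no longer local on the total space: for the function $x^2$ on $\C^2$ the form ${\rm d}x\wedge{\rm d}y$ is exact on all smooth fibres.

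In Section~\ref{cyfib} we deduce the criterion for good reduction and the purity of the discriminant for all fibrations with a smooth total space whose canonical bundle is trivial or, more generally, is generated by sections locally over the base (Theorem~\ref{thmcy}). We do not treat arbitrary fibrations. Examples show that neither hypothesis can be dropped from the criterion.

In Section~\ref{laurent} we consider a Laurent polynomial in $n$ variables with the origin in the interior of its Newton polytope. We make no other assumption on the polytope or on the coefficients. We show that the minimal operator of the constant term series is irreducible, that it has non-trivial monodromy at every critical value of $F$, and that it determines $n$ (Theorem~\ref{thmlaurent}). Irreducibility is well known when the fibres have geometric genus one, and as we recall it is asserted in \cite{CCGGK}, but we know of no proof in general.

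In Section~\ref{applications} we find all Laurent polynomials whose constant term series is algebraic. This refines the theorem of Duistermaat and van der Kallen. Constant term series that are rational were studied by Bostan, Straub and Yurkevich \cite{BSY}.

\section{Periods of holomorphic forms}\label{periods}

\subsection{The periods}\label{setup}

Let $U\subset\C^d$ be a polydisc with coordinates $t_1,\dots,t_d$. Let $X$ be a connected complex manifold of dimension $m+d$ and let
\[
f=(f_1,\dots,f_d)\colon\ X\longrightarrow U
\]
be a surjective projective morphism. We do not require that $f$ be flat or that its fibres $X_t$ be connected. A point $x\in X$ is critical if $\sum_j\xi_j\,{\rm d}f_j(x)=0$ for some non-zero $\xi\in\C^d$, and such a $\xi$ will be called a critical covector at $x$. The image $\Delta\subset U$ of the set of critical points is the discriminant of $f$. It is a nowhere dense analytic subset. On the connected open set $U^0:=U-\Delta$ we have the local system
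\[
\V:=(R^mf_*\C)|_{U^0},
\]
which is the complexification of a polarizable variation of Hodge structure.

A form $s\in H^0(X,\omega_X)$ defines a holomorphic $m$-form $s_t$ on each smooth fibre by the rule $s={\rm d}f_1\wedge\dots\wedge{\rm d}f_d\wedge s_t$. The classes $[s_t]$ give a holomorphic section $\sigma$ of $\V\otimes\cO_{U^0}$.

\begin{Definition}
The periods of $s$ are the multivalued holomorphic functions $t\mapsto\int_{\delta_t}s_t$ on $U^0$, where $\delta_t\in H_m(X_t,\C)$ is locally constant. We write $\W$ for the smallest local subsystem of $\V$ such that $\sigma$ is a section of $\W\otimes\cO_{U^0}$.
\end{Definition}

By the identity theorem, the cycles whose period is identically zero form a local subsystem of $\V^\vee$. Its annihilator is $\W$. Thus the periods of $s$ form a local system isomorphic to $\W^\vee$, and they are all single-valued if and only if $\W$ is trivial.

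\subsection{The Hodge norm}\label{norms}

We write $\|\cdot\|$ for the Hodge norm on $\V\otimes\cO_{U^0}$ and $|s|^2$ for the positive measure on $X$ defined by $s\wedge\bar s$. On holomorphic $m$-forms the Hodge norm is the $L^2$-norm. Fubini's theorem therefore gives, for any measurable function $\rho\geq0$ on the base,
\begin{equation}\label{fubini}
\int \rho\,\|\sigma\|^2\,{\rm d}\lambda=c\int_X(\rho\circ f)\,|s|^2,
\end{equation}
where $\lambda$ is Lebesgue measure and $c>0$ is a normalizing constant.

We recall how $\V$ behaves on a punctured disc with coordinate $z$. By the monodromy theorem \cite[Theorem~6.1]{Sch}, the monodromy is quasi-unipotent and its Jordan blocks have size at most $m+1$. After replacing $z$ by a root of $z$ we can write it as $\exp N$ with $N$ nilpotent. Choose a basis $e_j$ of multivalued flat sections adapted to the weight filtration of $N$, centred at zero, and let $k_j$ be the weight of $e_j$. If the Jordan blocks have size at most $r$, then $|k_j|\leq r-1$. The sections $\tilde e_j:=\exp(-N\log z/2\pi{\rm i})e_j$ are single-valued, and Schmid's norm estimates (\cite[Theorem~6.6]{Sch}, see also \cite{Zu}) state that
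\begin{equation}\label{schmid}
\Big\|\sum_j c_j\tilde e_j(z)\Big\|^2\ \asymp\ \sum_j|c_j|^2\,\big|\log|z|\big|^{k_j}\qquad(c_j\in\C).
\end{equation}
Here $\asymp$ means that for $z$ near $0$ each side is bounded by a fixed multiple of the other.

\subsection{The Gauss--Manin system}\label{gm}

Let $\cD$ be the sheaf of differential operators on $U$, with its filtration $F_p\cD$ by order, and let $\partial_j:=\partial/\partial t_j$. On $X$ there is a filtered complex $C$, in degrees $k\leq0$, given by
\[
C^k:=\Omega_X^{m+d+k}\otimes f^{-1}\cD,\qquad
F_pC^k:=\Omega_X^{m+d+k}\otimes f^{-1}F_{p+k}\cD,
\]
where the tensor products are over $f^{-1}\cO_U$. Its differential is
\[
\alpha\otimes P\longmapsto {\rm d}\alpha\otimes P+\sum_j({\rm d}f_j\wedge\alpha)\otimes\partial_jP.
\]
The Gauss--Manin system is the right $\cD$-module $M:=R^0f_*C$. Its restriction to $U^0$ is $\V\otimes\omega_{U^0}$, on which $(v\,{\rm d}t)\partial_j=-(\nabla_{\partial_j}v)\,{\rm d}t$, with ${\rm d}t={\rm d}t_1\wedge\dots\wedge{\rm d}t_d$.

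Saito proved that $M$ underlies a pure Hodge module \cite[Theorems~5.3.1 and~5.4.3]{Sa}. We need the following two parts of this result.
\begin{enumerate}\itemsep=0pt
\item[(a)] (Strictness.) The maps $R^0f_*F_pC\rightarrow M$ are injective. Their images are denoted by $F_pM$.
\item[(b)] (Decomposition by support.) As a filtered $\cD$-module, $M=M'\oplus M''$, where $M''$ is supported on $\Delta$, the module $M'$ has no non-zero local sections supported on $\Delta$, and the de Rham complex of $M'$ is the intersection complex of $\V$.
\end{enumerate}

The complex $F_0C$ is just $\omega_X$, so $F_0M=f_*\omega_X$. In this way we view $s$ as a section of $M$, which restricts to $\sigma\,{\rm d}t$ on $U^0$. Since $f^{-1}(\Delta)$ is nowhere dense, $f_*\omega_X$ has no sections supported on $\Delta$. Hence $F_0M''=0$ and $s$ is a section of $M'$.

\section{Critical points and monodromy}\label{critmon}

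\subsection{Symbols of Picard--Fuchs operators}

Popa and Schnell \cite{PS}, following Viehweg and Zuo \cite{VZ}, studied submodules of $\Gr^FM$ generated by forms of top degree, and used that their supports consist of critical covectors. The next proposition uses the same graded complex to obtain an inclusion in the other direction.

\begin{Proposition}\label{symbol}
Let $\xi$ be a critical covector at $x\in X$, let $b=f(x)$ and assume that $s(x)\neq0$. If $P\in F_p\cD_b$ satisfies $sP=0$ in $M_b$, then its symbol $P_p$ of order $p$ vanishes at $(b,\xi)$.
\end{Proposition}

\begin{proof}
The complex $\Gr^F_pC$ has the terms $\Omega_X^{m+d+k}\otimes f^*\operatorname{Sym}^{p+k}T_U$, and its differential is the $\cO_X$-linear map $\alpha\otimes Q\mapsto\sum_j({\rm d}f_j\wedge\alpha)\otimes\partial_jQ$. We regard sections of $\operatorname{Sym}T_U$ as functions on the cotangent bundle of $U$. Let $\omega_X(x)\cong\C$ be the fibre of $\omega_X$ at $x$, viewed as a skyscraper sheaf, and define
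\[
\operatorname{ev}\colon\ \Gr^F_pC^0\longrightarrow\omega_X(x),\qquad
\alpha\otimes Q\longmapsto Q(b,\xi)\,\alpha(x).
\]
The differential of a section $\alpha\otimes Q$ of $\Gr^F_pC^{-1}$ is sent to
\[
Q(b,\xi)\Big(\sum_j\xi_j\,{\rm d}f_j(x)\Big)\wedge\alpha(x)=0.
\]
So $\operatorname{ev}$ is a morphism of complexes $\Gr^F_pC\rightarrow\omega_X(x)$. We compose it with $F_pC\rightarrow\Gr^F_pC$ and apply $R^0f_*$ to obtain a map
\[
\big(R^0f_*F_pC\big)_b\longrightarrow\omega_X(x).
\]

As $C^1=0$, the section $s\otimes P$ of $F_pC^0$ defines a class in $(R^0f_*F_pC)_b$, and our map sends this class to $P_p(b,\xi)s(x)$. The image of the class in $M_b$ is $sP=0$, so the class itself is zero by (a). Since $s(x)\neq0$ we get $P_p(b,\xi)=0$.
\end{proof}

\subsection{Single-valued periods}

To apply the proposition we need an operator with a non-vanishing symbol. We first check that single-valued periods have no poles.

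\begin{Lemma}\label{nopoles}
Assume that $\W$ is trivial. Let $v_1,\dots,v_l$ be a basis of its flat sections and write $\sigma=\sum_i\phi_iv_i$. Then the $\phi_i$ extend to holomorphic functions on $U$.
\end{Lemma}

\begin{proof}
By Hartogs' theorem it suffices to extend the $\phi_i$ across the smooth points of $\Delta$ at which $\Delta$ has codimension one. Near such a point we choose a small, relatively compact, coordinate polydisc $K$ in which $\Delta$ is defined by $z=0$. The holomorphic function $z\circ f$ is not identically zero on any open set and $f$ is proper. Hence $|z\circ f|^{-2\epsilon}|s|^2$ has a finite integral over $f^{-1}(K)$ for some $\epsilon>0$. By \eqref{fubini}, the function $|z|^{-2\epsilon}\|\sigma\|^2$ is integrable on $K$, and thus it is integrable on almost every disc $D\subset K$ in the $z$-direction.

Fix such a disc. The $v_i$ are invariant, so they are killed by $N$ and they are independent constant linear combinations of the $\tilde e_j$. Now \eqref{schmid} gives, near the centre of $D$,
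\[
\|\sigma\|^2\geq c'\,\big|\log|z|\big|^{-m}\sum_i|\phi_i|^2
\]
for some $c'>0$. Taking a root of $z$ only changes the constant in this inequality. As $|z|^{-2\epsilon}\big|\log|z|\big|^{-m}$ tends to infinity when $z\rightarrow0$, the $\phi_i$ are square integrable near the centre of $D$, and so they are holomorphic there.

The coefficients of the negative powers of $z$ in the Laurent series of $\phi_i$ are holomorphic functions of the other coordinates. They vanish almost everywhere, hence identically.
\end{proof}

\begin{Theorem}\label{main}
Let $f\colon X\rightarrow U$ be a surjective projective morphism from a connected complex manifold to a polydisc, and let $s\in H^0(X,\omega_X)$. If all periods of $s$ are single-valued on $U-\Delta$, then $s$ vanishes at every critical point of $f$.
\end{Theorem}

\begin{proof}
We keep the notation of Lemma~\ref{nopoles}. The lowest cohomology sheaf of the intersection complex of $\V$ is the direct image of $\V$ under $U^0\hookrightarrow U$. The lowest cohomology sheaf of the de Rham complex of $M'$ is the sheaf of sections killed by all $\partial_j$. Thus, by (b), each $v_i\,{\rm d}t$ extends to a section $\hat v_i$ of $M'$ on $U$ with $\hat v_i\partial_j=0$ for all $j$.

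By Lemma~\ref{nopoles}, $s-\sum_i\hat v_i\phi_i$ is a section of $M'$ on $U$. It is supported on $\Delta$, so it is zero. Therefore $s$ lies in $\sum_i\hat v_i\cO_U$, which is a finitely generated $\cO_U$-module stable under the $\partial_j$.

Let $\xi$ be a critical covector at a point $x$, put $b=f(x)$ and choose $j$ with $\xi_j\neq0$. Since $\cO_{U,b}$ is noetherian, the germs $s\partial_j^q$, $q\geq0$, generate a finitely generated $\cO_{U,b}$-module. So $s$ is killed by an operator
\[
P=\partial_j^p+\sum_{q<p}\partial_j^q\,h_q,\qquad h_q\in\cO_{U,b}.
\]
Its symbol takes the value $\xi_j^p\neq0$ at $(b,\xi)$. Proposition~\ref{symbol} now shows that $s(x)=0$.
\end{proof}

\section{Calabi--Yau fibrations}\label{cyfib}

\subsection{Good reduction and purity}

When the holomorphic forms of top degree have no common zero, Theorem~\ref{main} recovers the whole discriminant.

\begin{Theorem}\label{thmcy}
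Let $f\colon X\rightarrow B$ be a surjective projective morphism of connected complex manifolds, with discriminant $\Delta$, and let $m=\dim X-\dim B$. Assume that $f^*f_*\omega_X\rightarrow\omega_X$ is surjective, as is the case if $\omega_X$ is trivial.
\begin{enumerate}\itemsep=0pt
\item[$1.$] For a coordinate polydisc $U\subset B$, the map $f$ is smooth over $U$ if and only if $\pi_1(U-\Delta,t)$ acts trivially on $H^m(X_t,\Q)$.
\item[$2.$] The discriminant $\Delta$ is empty or has pure codimension one.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $f$ is smooth over $U$, then $U-\Delta=U$ is simply connected. Conversely, assume that the monodromy is trivial and let $X'$ be a connected component of $f^{-1}(U)$. It contains points that are not critical, so its image is an analytic subset of $U$ with interior points, hence equal to $U$. By Theorem~\ref{main}, every section of $\omega_{X'}$ vanishes at all critical points in $X'$. Since $U$ is Stein, the hypothesis implies that $\omega_{X'}$ is generated by its global sections. So there are no critical points in $X'$.

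Suppose that $\Delta$ has a component of codimension at least two. A small polydisc $U$ around a general point of this component meets no other component. Then $U-\Delta$ is simply connected, and the first part gives $U\cap\Delta=\varnothing$, a contradiction.
\end{proof}

In particular, a projective degeneration of Calabi--Yau manifolds over a disc, with $X$ smooth and $\omega_X$ trivial, has a smooth central fibre as soon as the monodromy on the middle cohomology is trivial. No base change or birational modification is needed. If $\omega_X$ is only torsion, a homotopical condition suffices.

\begin{Corollary}\label{torsion}
Let $f\colon X\rightarrow U$ be as in Section~{\rm\ref{setup}} and assume that a positive power of $\omega_X$ is trivial. If the inclusion $X_t\subset X$ is a homotopy equivalence for some $t\in U^0$, then $f$ is smooth.
\end{Corollary}

\begin{proof}
There is a connected finite \'etale cover $X'\rightarrow X$ with $\omega_{X'}$ trivial. The inclusion $X'_t\subset X'$ is again a homotopy equivalence. Thus every class in $H^m(X'_t,\Q)$ comes from $X'$ and is monodromy invariant. By Theorem~\ref{thmcy} the map $X'\rightarrow U$ is smooth, and then so is $f$.
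\end{proof}

\subsection{The hypotheses}

\begin{Example}
Let $X\rightarrow U$ be a family of curves over a disc, with $X$ smooth, whose central fibre consists of two smooth curves of positive genus meeting in one node. The vanishing cycle is homologous to zero, so the monodromy is trivial. Theorem~\ref{main} gives back the familiar fact that a separating node is a base point of the canonical system.
\end{Example}

\begin{Example}
Let $\tau$ be a point of order two on an elliptic curve $E$ and let $D$ be the unit disc. Let $X$ be the quotient of $E\times D$ by $(e,z)\mapsto(e+\tau,-z)$, with the map $f=z^2$. Then $X$ is smooth, $\omega_X^{\otimes2}$ is trivial and the monodromy is trivial, but the central fibre is double. So in Theorem~\ref{thmcy} it is not enough that $\omega_X$ be torsion.
\end{Example}

\begin{Example}
A Lefschetz degeneration of quartic surfaces has monodromy of order two. After the base change $t=z^2$ both the monodromy and the canonical bundle are trivial, while the central fibre is still singular. In this case the total space has a node.
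\end{Example}

\section{The period of a Laurent polynomial}\label{laurent}

\subsection{The constant term series}

Let $n\geq1$ and let $F\in\C\big[x_1^{\pm1},\dots,x_n^{\pm1}\big]$, which we view as a function on the torus $T:=(\C^\times)^n$. Its Newton polytope is the convex hull in $\R^n$ of the exponents that occur in $F$. Throughout this section we assume that the origin is an interior point of this polytope.

Let $a_k$ be the constant term of $F^k$, let $\gamma\subset T$ be the compact torus $|x_1|=\dots=|x_n|=1$, and put
\[
\eta:=\frac{{\rm d}x_1}{x_1}\wedge\dots\wedge\frac{{\rm d}x_n}{x_n}.
\]

\begin{Definition}
The period of $F$ is the function, defined for large $|t|$,
\[
\pi_F(t):=\sum_{k\geq0}a_kt^{-k-1}=\frac{1}{(2\pi{\rm i})^n}\int_\gamma\frac{\eta}{t-F}.
\]
Its Picard--Fuchs operator $L_F$ is the monic differential operator of lowest order, with coefficients in $\C(t)$, which kills $\pi_F$.
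\end{Definition}

Since $a_0=1$, the period is not zero. The existence of $L_F$ is recalled in the proof of Theorem~\ref{thmlaurent}.

\subsection{Models}\label{models}

By a model of $F$ we mean a smooth projective variety $X$ with function field $\C(T)$ on which $F$ defines a morphism $f\colon X\rightarrow\PP^1$. A model is good if it contains $T$ as an open subset whose complement is a divisor with simple normal crossings. Good models exist by resolution of singularities.

\begin{Lemma}\label{poles}
On any model the poles of $\eta$ are simple, and they lie in $f^{-1}(\infty)$.
\end{Lemma}

\begin{proof}
Let $E\subset X$ be a prime divisor, with local equation $z$ at a general point. If all $x_i$ have order zero along $E$, then $\eta$ has no pole along $E$. Otherwise, after a monomial change of coordinates, $x_1$ has order $e>0$ and $x_2,\dots,x_n$ have order zero. The form ${\rm d}x_1/x_1-e\,{\rm d}z/z$ is then regular along $E$. So $\eta$ has at most a simple pole, with residue
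\[
e\,\Big(\frac{{\rm d}x_2}{x_2}\wedge\dots\wedge\frac{{\rm d}x_n}{x_n}\Big)\Big|_E.
\]

If this residue is non-zero, the restrictions of $x_2,\dots,x_n$ to $E$ are algebraically independent. Write $F=\sum_{i\geq i_0}x_1^iG_i(x_2,\dots,x_n)$ with $G_{i_0}\neq0$. Then $G_{i_0}$ has order zero along $E$, and therefore $F$ has order $ei_0$. As the origin is interior to the Newton polytope we have $i_0<0$, so $E\subset f^{-1}(\infty)$.
\end{proof}

Thus $\eta$ is a holomorphic form of top degree on $f^{-1}(\C)$. We use the notation of Section~\ref{periods} with $s=\eta$ and $m=n-1$. The local systems $\W\subset\V$ and the section $\sigma$ are now defined on the complement $B^0\subset\C$ of the finitely many critical values of $f$.

The periods of $\eta$ do not depend on the model. Indeed, any two models are dominated by a third, and a birational morphism between smooth fibres is surjective on homology with complex coefficients. For the next four statements we fix a good model.

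\begin{Lemma}\label{isperiod}
The function $\pi_F$ is a period of $\eta$.
\end{Lemma}

\begin{proof}
The restriction $H^n(X,\Q)\rightarrow H^n(T,\Q)$ is zero, because these groups are pure of weights $n$ and $2n$. So $\gamma$ is zero in $H_n(X,\Q)$. Fix $t_0$ with $|t_0|$ large. The exact sequence
\[
H_{n-1}(X_{t_0},\Q)\longrightarrow H_n(X-X_{t_0},\Q)\longrightarrow H_n(X,\Q)
\]
shows that $\gamma$ is homologous in $X-X_{t_0}$ to the tube over a cycle $\delta_{t_0}$. A chain realizing this homology is compact. Hence, for $t$ near $t_0$, the cycle $\gamma$ is homologous in $X-X_t$ to the tube over the flat continuation $\delta_t$.

By Lemma~\ref{poles}, the form $\eta/(t-f)$ is holomorphic on $X-X_t$. Its residue along $X_t$ is $-\eta_t$. By the residue theorem, $\pi_F(t)$ is a constant multiple of $\int_{\delta_t}\eta_t$.
\end{proof}

We write $x_j=\exp(u_j+{\rm i}\theta_j)$ with $u\in\R^n$. The measure $|\eta|^2$ is a constant multiple of ${\rm d}u\,{\rm d}\theta$, and there is a constant $A>0$ such that
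\begin{equation}\label{growth}
1+|F(x)|\leq A\,{\rm e}^{A|u|}\qquad(x\in T).
\end{equation}

\begin{Lemma}\label{volume}
For every $\epsilon>0$ we have
\[
\int_T(1+|F|)^{-\epsilon}\,|\eta|^2<\infty.
\]
Moreover, there is a $c_0>0$ such that $\int_{|F|\leq R}|\eta|^2\geq c_0(\log R)^n$ for all large $R$.
\end{Lemma}

\begin{proof}
The first assertion is local on the compact variety $X$, and it is clear on $f^{-1}(\C)$. Near a point of $f^{-1}(\infty)$ there are coordinates in which $1/f$ is a unit times $z_1^{e_1}\cdots z_l^{e_l}$, with all $e_i\geq1$. By Lemma~\ref{poles}, the density of the integrand is at most a constant times $\prod_{i\leq l}|z_i|^{\epsilon e_i-2}$, which is integrable.

By \eqref{growth}, the set $|F|\leq R$ contains the set $|u|\leq A^{-1}\log(R/A)$. This gives the second assertion.
\end{proof}

\subsection{Irreducibility}

The fibres $X_t$ may carry many holomorphic $(n-1)$-forms, and $\V$ may have many irreducible summands. The form $\eta$ is singled out by its slow growth, and this forces it into one summand.

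\begin{Proposition}\label{irred}
The local system $\W$ is irreducible, and it is a direct summand of $\V$.
\end{Proposition}

\begin{proof}
By a theorem of Deligne \cite[Proposition~1.13]{De87}, the complexification of a polarizable variation of Hodge structure on a smooth algebraic curve is a direct sum of complex subvariations whose local systems are irreducible. Let $\V=\oplus_i\V_i$ be such a decomposition and let $p$ be the projector onto one of the summands.

The endomorphism $p$ is flat and preserves the Hodge decomposition. Its adjoint $p^*$ for the Hodge metric is therefore also its adjoint for the flat Hermitian form given by the polarization. So $p^*$ is flat and the trace of $pp^*$ is constant. Hence there is a constant $C_0$ with
\[
\|p\sigma\|^2\leq C_0\|\sigma\|^2\qquad\text{on }B^0.
\]

The section $p\sigma$ is holomorphic and of type $(n-1,0)$. Thus it comes from a holomorphic $n$-form on $f^{-1}(B^0)$. On $T\cap f^{-1}(B^0)$ we write this form as $g\eta$, with $g$ a holomorphic function. Applying \eqref{fubini} to $g\eta$ and to $\eta$, with $\rho=(1+|t|)^{-\epsilon}$, and using Lemma~\ref{volume}, we find
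\[
\int_T|g|^2(1+|F|)^{-\epsilon}\,|\eta|^2\leq C_0\int_T(1+|F|)^{-\epsilon}\,|\eta|^2<\infty.
\]
In particular $g$ is locally square integrable on $T$. It is holomorphic outside a hypersurface, so it is holomorphic on all of $T$ and has a Laurent expansion $g=\sum_{\nu\in\Z^n}g_\nu x^\nu$.

Now take $\epsilon=1/A$. From \eqref{growth} and Parseval's formula in the variables $\theta$ we get
\[
\sum_{\nu\in\Z^n}|g_\nu|^2\int_{\R^n}{\rm e}^{2\langle\nu,u\rangle-|u|}\,{\rm d}u<\infty.
\]
For $\nu\neq0$ we have $|\nu|\geq1$, so the exponent is positive on an open cone and the integral diverges. Thus $g_\nu=0$ for $\nu\neq0$ and $g$ is constant.

It follows that $p\sigma$ is a constant multiple of $\sigma$, hence it is $0$ or $\sigma$. The projectors add up to the identity and $\sigma\neq0$, so $\sigma$ is a section of $\V_i\otimes\cO$ for one index $i$. Then $\W$ is a non-zero local subsystem of $\V_i$, and therefore $\W=\V_i$.
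\end{proof}

\subsection{The monodromy at infinity}

\begin{Proposition}\label{jordan}
The largest Jordan block of the monodromy of $\W$ at $t=\infty$ has size $n$.
\end{Proposition}

\begin{proof}
Let $r$ be this size. The monodromy theorem gives $r\leq n$.

Put $t=z^{-e}$, with $e$ chosen such that the monodromy of $\V$ around $z=0$ is unipotent. This does not change $r$. Since $\W$ is a direct summand, we can take the basis in \eqref{schmid} to be the union of adapted bases of $\W$ and of a complement. Then $t\sigma=\sum_j\phi_j\tilde e_j$, where the sum is over the basis of $\W$, so $k_j\leq r-1$, and the $\phi_j$ are holomorphic on a punctured disc. We have
\[
\|\sigma\|^2\,{\rm d}\lambda(t)=e^2\,\|t\sigma\|^2\,|z|^{-2}\,{\rm d}\lambda(z).
\]
By \eqref{fubini} and Lemma~\ref{volume} with $\epsilon=1/e$, the function $\|t\sigma\|^2|z|^{-1}$ is integrable near $z=0$. The lower bound in \eqref{schmid} shows that the $\phi_j$ are square integrable, hence holomorphic at $z=0$. The upper bound in \eqref{schmid} then gives $\|t\sigma\|^2=O\big((\log|t|)^{r-1}\big)$. Integrating, and using \eqref{fubini} once more, we obtain
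\[
\int_{|F|\leq R}|\eta|^2=O\big((\log R)^r\big)\qquad(R\rightarrow\infty).
\]
The second part of Lemma~\ref{volume} now implies $r\geq n$.
\end{proof}

\subsection{The singular points of the period}

We can now collect these results into a statement about the constant term series alone.

\begin{Theorem}\label{thmlaurent}
Let $F$ be a Laurent polynomial in $n\geq1$ variables, with complex coefficients, whose Newton polytope has the origin as an interior point.
\begin{enumerate}\itemsep=0pt
\item[$1.$] The solutions of $L_F$ are exactly the periods of $\eta$. The operator $L_F$ and its monodromy representation are irreducible.
\item[$2.$] Let $c$ be a critical value of $F$ on $T$. Then the local monodromy of $L_F$ at $c$ is non-trivial, so some analytic continuation of $\pi_F$ branches at $c$. The same holds for $c=f(x)\in\C$ whenever $x$ is a critical point on a model of $F$ with $\eta(x)\neq0$.
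\item[$3.$] The largest Jordan block of the monodromy of $L_F$ at infinity has size $n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The periods of $\eta$ form the local system $\W^\vee$, which is irreducible by Proposition~\ref{irred}. By Lemma~\ref{isperiod} it contains the non-zero function $\pi_F$, so it is spanned by the analytic continuations of $\pi_F$.

Consider the monic operator whose solutions are the periods of $\eta$. Its coefficients are quotients of Wronskian determinants. They are single-valued, and they are rational functions because the Gauss--Manin connection has regular singularities \cite{De70}. This operator kills $\pi_F$. Conversely, an operator with rational coefficients that kills $\pi_F$ kills all its continuations. So this operator is $L_F$. A proper right factor of $L_F$ would define a proper local subsystem of $\W^\vee$, hence $L_F$ is irreducible.

Let $x$ be a critical point on a model, with $c=f(x)\in\C$ and $\eta(x)\neq0$. Critical points of $F$ on $T$ are of this kind, as one sees on a good model. Let $U$ be a small disc around $c$ and apply Theorem~\ref{main} to the form $\eta$ on the connected component of $f^{-1}(U)$ that contains $x$. We find a period of $\eta$ which is not single-valued on $U-\{c\}$. It is a linear combination of continuations of $\pi_F$, so one of these branches at $c$.

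The last assertion is Proposition~\ref{jordan}, since dual local systems have Jordan blocks of the same sizes.
\end{proof}

\section{Applications to constant terms}\label{applications}

\subsection{Non-degenerate polynomials}

For a face $Q$ of the Newton polytope, let $F_Q$ be the sum of the terms of $F$ with exponent in $Q$. Following Kouchnirenko \cite{Ko}, we call $F$ non-degenerate if for every proper face $Q$ the equations $F_Q={\rm d}F_Q=0$ have no solution in $T$. For such polynomials the singular points can be listed exactly.

\begin{Proposition}\label{nondeg}
Let $F$ be non-degenerate, with the origin in the interior of its Newton polytope. Then the points of $\C$ at which $L_F$ has non-trivial monodromy are precisely the critical values of $F$. In particular, the sequence $(a_k)$ determines the set of critical values.
\end{Proposition}

\begin{proof}
Let $Y$ be a smooth projective toric variety whose fan refines the normal fan of the Newton polytope. We view $F-t$ as a section of the line bundle on $Y$ defined by the polytope, and we let $Z\subset Y\times\C$ be its zero scheme.

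On a torus orbit in $Y-T$ this section restricts, up to a monomial, to $F_Q$ for a proper face $Q$. The term $t$ does not contribute since the origin is interior. By non-degeneracy, each fibre $Z_t$ is smooth at its points outside $T$ and is transversal there to the orbits. The part of $Z$ over $T$ is the graph of $F$. Thus $Z$ is smooth, it contains $T$ as a dense open subset, and the critical points of the projective map $Z\rightarrow\C$ are those of $F$ on $T$.

We complete $Z$ to a model. On this model we see that the periods of $\eta$ are holomorphic outside the critical values of $F$. The converse is Theorem~\ref{thmlaurent}\,(2).
\end{proof}

\begin{Example}
The polynomial $F=(1+x+y)^3/(xy)$ is degenerate. It has the isolated critical point $(1,1)$, with value $27$, and it is critical along the curve $1+x+y=0$, with value $0$. Here $a_k=(3k)!/(k!)^3$ and
\[
\pi_F(t)=t^{-1}\,{}_2F_1\big(\tfrac13,\tfrac23;1;27/t\big).
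\]
The local exponents at $t=0$ are $-\frac23$ and $-\frac13$, so the period does detect the critical curve.
\end{Example}

\begin{Example}
The two polynomials
\[
F_1=x+x^{-1}+y+y^{-1},\qquad F_2=y+\frac{(1+x)^2}{xy}
\]
have the same period, with $a_{2k}=\binom{2k}{k}^2$ and $a_{2k+1}=0$. The first is non-degenerate and has the critical values $0$, $4$, $-4$. The critical values of the second on $T$ are only $4$ and $-4$. Thus a degenerate polynomial may have singular points that do not come from the torus.
\end{Example}

\subsection{Algebraic constant term series}

We now drop the assumption on the Newton polytope and define $\pi_F=\sum a_kt^{-k-1}$ for any non-zero Laurent polynomial. If the polytope does not contain the origin, then $a_k=0$ for all $k\geq1$. Otherwise the origin lies in the relative interior of a unique face, which may be the polytope itself.

\begin{Proposition}\label{algebraic}
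Let $F$ be a Laurent polynomial whose Newton polytope contains the origin, and let $q$ be the dimension of the face $Q$ which has the origin in its relative interior. Then $\pi_F$ is rational if $q=0$, it is algebraic but not rational if $q=1$, and it is transcendental if $q\geq2$. The number $q$ is determined by the sequence $(a_k)$.
\end{Proposition}

\begin{proof}
There is a linear function that is non-negative on the Newton polytope and whose zero set in the polytope is $Q$. Hence $F^k$ and $F_Q^k$ have the same constant term. Choosing a basis of the lattice $\Z^n\cap\R Q$, we can regard $F_Q$ as a Laurent polynomial in $q$ variables, with the origin in the interior of its Newton polytope. So we may assume that $F=F_Q$ and $n=q$.

If $q=0$, then $F$ is a non-zero constant and $\pi_F=1/(t-F)$.

If $q=1$, the fibres of a model are finite and the periods of $\eta$ are linear combinations of the branches of the algebraic function $1/(xF'(x))$, where $F(x)=t$. So $\pi_F$ is algebraic. The polynomial $xF'(x)$ has terms of positive and of negative degree, hence it has a zero in $\C^\times$. By Theorem~\ref{thmlaurent}\,(2), $\pi_F$ is not rational.

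If $q\geq2$, the monodromy at infinity has infinite order by Theorem~\ref{thmlaurent}\,(3). The continuations of $\pi_F$ span the solutions of $L_F$, so there are infinitely many of them and $\pi_F$ is transcendental.

Finally, $q=0$ exactly when $\pi_F$ is rational, and otherwise $q$ is the size of the largest Jordan block of the monodromy of $L_F$ at infinity.
\end{proof}

\begin{Remark}
In all three cases infinitely many $a_k$ are non-zero, which is the theorem of Duistermaat and van der Kallen \cite{DvdK}. The proposition also shows that two Laurent polynomials with the same period, both having the origin in the interior of their Newton polytopes, have the same number of variables.
\end{Remark}

\end{document}
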